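# Logarithmic Fairness and Optimal Convergence for PACE

Claude

*Autonomous unpublished manuscript*

## Abstract

PACE gives each arriving item to the agent whose utility would grow by the largest weighted proportion. Yang, Liao, Gao and Kroer proved that after $t$ i.i.d. items its additive errors for envy-freeness, proportionality, core stability and Nash welfare are $\widetilde O(\sqrt t)$. We prove that all four are $O(\log t)$, for the same algorithm and under the same assumptions. No online algorithm has a better joint rate. We also improve their mean-square convergence rate from $O(n^4\log n\log t/t)$ to $O(n\log n/t)$ and prove a matching lower bound, which answers their open question. The improvements extend to their ergodic and blockwise independent models.

## 1. Setting and results

There are $n\ge2$ agents with weights $B_i>0$, where $\sum_iB_i=1$ and $b=\min_iB_i$. Items $\tau=1,\dots,t$ arrive with value vectors $v^\tau$ in a box $\prod_i[0,\bar v_i]\subseteq[0,1]^n$. Utilities are additive, and $U_i^\tau$ is agent $i$'s utility after round $\tau$. **PACE** gives item $\tau$ to an agent maximizing
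$$B_iv_i^\tau/U_i^{\tau-1}.$$
Here $0/0=0$, a positive number divided by $0$ is $\infty$, and ties are broken by any fixed rule.

For a possibly fractional allocation $x$, write $U_i(x_j)=\sum_\tau v_i^\tau x_j^\tau$ and $U_i=U_i(x_i)$. Following [1], we consider four errors.

- **Envy:** $\eta_{\rm EF}=\max_{i,j}\big((B_i/B_j)U_i(x_j)-U_i\big)$. (In [1] the difference is divided by $B_i$.)
- **Proportionality:** $\eta_{\rm Prop}=\max_i(B_i\sum_\tau v_i^\tau-U_i)^+$.
- **Core:** $\eta_{\rm Core}$ is the infimum of the $\eta\ge0$ for which no coalition $S$, using a fraction $\sum_{i\in S}B_i$ of every item, can give each member at least $U_i+\eta$ and some member more.
- **Nash welfare:** $\eta_{\rm NW}$ is the hindsight maximum of $\prod_iU_i^{B_i}$ minus its achieved value.

### Input model

Fix a distribution $Q$ on the box, and write $Qg=\int g\,dQ$. Assume $\mu_i=Qv_i>0$ for every $i$. Let $\mathcal F_\tau$ be generated by the first $\tau$ items.

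Call the input **$(\ell,\delta)$-stationary**, with $\delta\in[0,1]$, if the rounds split into fixed intervals $I$, called blocks, with the following properties. Each block has a fixed time $\sigma_I\ge0$ with $\max I-\ell\le\sigma_I<\min I$, and a number $\delta_I\in[0,1]$, such that almost surely
$$\Big\|\frac1{|I|}\sum_{\tau\in I}\operatorname{Law}(v^\tau\mid\mathcal F_{\sigma_I})-Q\Big\|_{\rm TV}\le\delta_I,\qquad \sum_I|I|\delta_I\le D:=\delta t .$$
Write $\sigma(\tau)=\sigma_I$ for $\tau\in I$. This covers all three stochastic models of [1]:

- i.i.d. input is $(1,0)$-stationary;
- blockwise independent input with block length at most $\ell$ and deviation $\delta$ is $(\ell,\delta)$-stationary;
- ergodic input with mixing time $\ell$ and deviation $\delta$ is $(\ell,\min\{1,\delta+\ell/t\})$-stationary, using singleton blocks.

Put
$$\kappa=\max_i\frac{\bar v_i}{\mu_i},\qquad K=\frac\kappa b,\qquad J=\begin{cases}K&\text{for i.i.d. input }(\ell=1,\ \delta=0),\\K^2\ell&\text{otherwise.}\end{cases}$$
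In [1], $\kappa$ is treated as a constant. For equal weights, $K=\kappa n$.

Let $u^*$ maximize $\sum_iB_i\log u_i$ over the vectors $u_i=Q[v_ix_i(v)]$, where $x(\cdot)$ ranges over measurable fractional allocation rules. These vectors form a compact convex set. Let $u^\gamma$ be the time-averaged utility vector of the hindsight Nash optimum, ignoring in the optimization any agent who values no item. Put $\bar u^t=U^t/t$. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line.

### Results

**Theorem 1.** For $t\ge2$ and every $(\ell,\delta)$-stationary input, PACE satisfies the following.

**(a)** Each of $\mathbb E\eta_{\rm Prop}$, $\mathbb E\eta_{\rm Core}$, $b\,\mathbb E\eta_{\rm EF}$ and $\mathbb E\eta_{\rm NW}/\max_iB_i$ is at most
$$C\big(J\log t+\kappa K\,\delta t\log(e/\delta)\big).$$

**(b)** Both $\mathbb E\|\bar u^t-u^*\|_1^2$ and $\mathbb E\|\bar u^t-u^\gamma\|_1^2$ are at most
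$$C\big(J\log J/t+K^2\delta^2\big).$$

**(c)** For i.i.d. input, with probability at least $1-Ct^{-5}$, the four scaled errors in (a) are all at most $CK^3\log^3t$. By Borel–Cantelli, they are almost surely $O(\log^3t)$ along an infinite run.

**Theorem 2.** Take equal weights. For every online algorithm that does not know $Q$, even a randomized or fractional one, each of the following holds for some i.i.d. input with $\kappa\le10$.

**(a)** If $n$ is even and $t\ge n^2$, then $\mathbb E\eta_{\rm NW}\ge c\log t-C$.

**(b)** If $n\ge3$ and $t\ge4n\log n$, then $\mathbb E\|\bar u^t-u^*\|_2^2\ge cn\log n/t$.

**(c)** If $n=2$, $t$ is large, and the algorithm does not know the horizon (as in [1]), then $\mathbb E\|\bar u-u^\gamma\|_2^2\ge c/t$ at horizon $t$ or at horizon $2t$.

### Comparison with previous work

The best previous guarantees for PACE are in [1], which builds on [2, 3], and in [4]. The table takes equal weights and constant $\kappa$. Its last four rows suppress the dependence on $n$.

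| Quantity | Previous bound | This paper |
|---|---|---|
| i.i.d.: envy | $\widetilde O(n^2\sqrt t)$ [1] | $O(n^2\log t)$ |
| i.i.d.: proportionality, core | $\widetilde O(n^2\sqrt t)$ [1] | $O(n\log t)$ |
| i.i.d.: Nash welfare | $\widetilde O(1)$ in $t$ [4] | $\Theta(\log t)$, independent of $n$ |
| i.i.d.: mean-square error | $O(n^4\log n\log t/t)$ [1] | $\Theta(n\log n/t)$ |
| ergodic: four errors | $\widetilde O(\sqrt{\ell t}+\sqrt\delta\,t)$ [1] | $O(\ell\log t+\delta t\log(e/\delta))$ |
| block: four errors | $\widetilde O(\ell\sqrt t+\sqrt\delta\,t)$ [1] | $O(\ell\log t+\delta t\log(e/\delta))$ |
| ergodic: mean-square error | $\widetilde O(\ell/t+\delta)$ [1] | $O(\ell\log(2\ell)/t+\delta^2)$ |
| block: mean-square error | $\widetilde O(\ell^2/t+\delta)$ [1] | $O(\ell\log(2\ell)/t+\delta^2)$ |

Yang, Kumar and Kroer [4] obtain near-optimal welfare regret for the greedy rule, which is PACE when weights are equal. Small welfare regret does not imply small fairness errors. For example, splitting $t$ unit items between two identical agents as $t/2\pm\sqrt t$ loses $O(1)$ Nash welfare but creates envy $2\sqrt t$. Neely [5, 6] earlier proved matching logarithmic regret bounds for smooth utility maximization in scheduling. Theorem 2(a) adapts his reduction to Bernoulli estimation.

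Other algorithms achieve small envy in other settings. Zeng and Psomas [7] combine it with Pareto efficiency for a fixed known distribution. Halpern, Psomas, Verma and Xie [8] obtain $O(\sqrt{\log t})$ envy with no efficiency guarantee, and constant envy when all agents' values are i.i.d. from one law.

Theorem 1 controls all four errors at once, uniformly over unknown distributions with bounded $\kappa$. Values may be arbitrarily correlated across agents. Since the algorithm is unchanged, the adversarial guarantees of [1] still apply. We do not claim optimality for envy alone, or for the nonstationary bounds.

**Method.** We bound the duality gap of the final allocation, which controls all four errors linearly (Section 2). A comparison principle gives sharp concentration of every agent's utility (Section 3). A last-iterate argument then bounds the gap (Sections 4 and 5). That argument adapts suffix averaging from Shamir and Zhang [9], and high-probability ideas from [10, 11]. Delaying iterates to handle dependence is standard [3, 12].

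## 2. Preliminaries

### One certificate for all four errors

For an allocation with positive utilities, define
$$G=\sum_{\tau\le t}\max_i\frac{B_iv_i^\tau}{U_i}-1,\qquad \Gamma=\min\{G,1\}.$$
If some utility is zero, put $\Gamma=1$. The number $1+G$ is the proportional-fairness ratio used in adversarial analyses [1, 13].

**Lemma 3.** We have $G\ge0$, and the optimal Nash welfare is at most $1+G$ times the achieved one. Each of $\eta_{\rm Prop}$, $\eta_{\rm Core}$, $b\eta_{\rm EF}$ and $\eta_{\rm NW}/\max_iB_i$ is at most $t\Gamma$.

*Proof.* Nash welfare never exceeds $\sum_iB_iU_i\le t\max_iB_i$. So all four quantities are at most $t$, and it suffices to bound them by $tG$.

Put $q_\tau=\max_iB_iv_i^\tau/U_i$, so that $\sum_\tau q_\tau=1+G$. Every bundle $x'$ satisfies $B_iU_i(x')/U_i\le\langle q,x'\rangle$. In particular, $\langle q,x_k\rangle\ge B_k$ for all $k$. Hence $G\ge0$ and $\langle q,x_j\rangle\le B_j+G$.

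Taking $x'=x_j$ gives $(B_i/B_j)U_i(x_j)\le(1+G/B_j)U_i$. Taking $x'$ to be all the items gives $B_i\sum_\tau v_i^\tau\le(1+G)U_i$. If a coalition $S$ divides its share into bundles $x_i'$, then
$$\sum_{i\in S}B_i\frac{U_i(x_i')}{U_i}\le(1+G)\sum_{i\in S}B_i .$$
As $U_i\le t$, these give the envy, proportionality and core bounds. The last display with $S=[n]$, together with AM–GM, gives the welfare bounds. ∎

### Normalization and comparison

Rescale each $v_i$ by $B_i/u_i^*$. This leaves PACE's decisions, $\kappa$ and $G$ unchanged, and makes $u_i^*=B_i$. We use these units in Sections 2–5.

Put $p(v)=\max_iv_i$ and $p_\tau=p(v^\tau)$. First-order optimality of $u^*$ says that $\sum_iQ[v_ix_i]\le1$ for every rule $x$, with equality for an optimal rule $x^*$. Thus $Qp=1$. After changing $x^*$ on a null set and at $v=0$, we may assume that $x^*(v)$ is a probability vector supported on $\arg\max_iv_i$ for every $v$. Also $B_i\le\mu_i\le1$, so $p\le\kappa$ on the box.

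Define
$$y_i^\tau=U_i^\tau/B_i,\qquad \xi_i(v)=v_ix_i^*(v)/B_i,\qquad \zeta_i=\sum_{\tau\le t}\xi_i(v^\tau).$$
Then $0\le\xi_i\le K$ and $Q\xi_i=1$. PACE maximizes $v_i/y_i$, and the winner's $y_j$ grows by $v_j/B_j\le K$.

**Lemma 4 (comparison).** Suppose agent $j$ wins item $v$ in state $y$, and let $f\ge0$.

1. If $f$ is nondecreasing, then $f(y_j)v_j\le\sum_iB_if(y_i)\xi_i(v)$.
2. If all $y_i>0$ and $a\mapsto af(a)$ is nonincreasing, then the reverse inequality holds.

*Proof.* Assume $v\ne0$, and let $v_i=p(v)$. From $v_j/y_j\ge v_i/y_i$ and $v_j\le v_i$ we get $y_j\le y_i$. In the first case, $f(y_j)v_j\le f(y_i)v_i$. In the second,
$$f(y_j)v_j=y_jf(y_j)\frac{v_j}{y_j}\ge y_if(y_i)\frac{v_i}{y_i}=f(y_i)v_i.$$
Average over $i$ with weights $x_i^*(v)$. ∎

### Concentration

Call a sequence of bounded random functions $g_\tau$ **frozen** if on each block $I$ it equals a single $\mathcal F_{\sigma_I}$-measurable function $g_I$. Conditioning on $\mathcal F_{\sigma_I}$ gives
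$$\Big|\mathbb E\sum_{\tau\le t}(g_\tau(v^\tau)-Qg_\tau)\Big|\le2\sum_I|I|\delta_I\,\mathbb E\|g_I\|_\infty.\tag{1}$$

**Lemma 5.** Let $(g_\tau)$ be frozen, with $0\le g_\tau\le M$ and $Qg_\tau\le1$. For $r\le t$, $\theta\in(0,1]$ and $z\ge1$, with probability at least $1-2e^{-z}$,
$$\Big|\sum_{\tau\le r}(g_\tau(v^\tau)-Qg_\tau)\Big|\le\theta r+3M\ell z/\theta+2MD.$$

*Proof.* Let $X_\tau=g_\tau(v^\tau)$, $\bar X_\tau=\mathbb E[X_\tau\mid\mathcal F_{\sigma(\tau)}]$ and $\alpha=\pm\theta/M$. Put $Y_\tau=\alpha(X_\tau-\bar X_\tau)-\alpha^2M\bar X_\tau$. Since $e^a\le1+a+a^2$ for $|a|\le1$, we have $\mathbb E[e^{Y_\tau}\mid\mathcal F_{\sigma(\tau)}]\le1$.

Because $\tau-\ell\le\sigma(\tau)$, the sum of the $Y_\tau$ over any residue class modulo $\ell$ has exponential moment at most one. Convexity then gives $\mathbb E\exp(\ell^{-1}\sum_{\tau\le r}Y_\tau)\le1$. So, with probability at least $1-2e^{-z}$,
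$$\Big|\sum_{\tau\le r}(X_\tau-\bar X_\tau)\Big|\le\theta\sum_{\tau\le r}\bar X_\tau+M\ell z/\theta.$$
Finally, $|\sum_{\tau\le r}(\bar X_\tau-Qg_\tau)|\le MD+M\ell$, where $M\ell$ accounts for an incomplete last block. ∎

## 3. Concentration of the utilities

Early utilities can be arbitrarily small. We first show that this does not last.

**Lemma 6.** If $z\ge1$ and $100(Jz+\kappa D)\le s\le t$, then $\min_iy_i^s\ge1/(4K)$ with probability at least $1-2e^{-z}$.

*Proof.* Put $\tilde y_i=y_i/\mu_i$ and $\tilde v_i=v_i/\mu_i\le\kappa$. Call agent $i$ *poor* if $\tilde y_i<1/(4\kappa)$. Since $\mu_i\ge b$, it suffices to show that nobody is poor at time $s$. Call an item *good for $i$* if $\tilde v_i\ge1/2$. This has $Q$-probability at least $1/(2\kappa)$, because $Q\tilde v_i=1$.

For each block $I$, let $i=i(I)$ minimize $\tilde y_i^{\sigma_I}$. We will define an $\mathcal F_{\sigma_I}$-measurable set $S_I$ of items with $Q(S_I)\ge1/(4\kappa)$. Call $\tau\in I$ a *hit* if $v^\tau\in S_I$.

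**Claim.** If someone is poor at time $s$, there are at most $5J/\kappa$ hits up to time $s$.

Under this hypothesis, $i(I)$ is poor at time $\sigma_I$ for every block that meets $[1,s]$.

*I.i.d. case.* Let $S_I$ consist of the items good for $i$. Consider a hit with winner $j$, so that $v_j>0$. At most $n$ hits have $y_j=0$. At any other hit,
$$\tilde v_j/\tilde y_j\ge1/(2\tilde y_i),\qquad \tilde y_j\ge\tilde y_i>0.$$
Therefore $\tilde v_j\ge1/2$ and $\tilde y_j\le2\kappa\tilde y_i<1/2$. The hit raises $\tilde y_j$ from below $1/2$ to at least $1/2$, which happens at most once per agent. So there are at most $2n\le5J/\kappa$ hits.

*General case.* Let $m=\lceil4\kappa n\rceil$. Give agent $j$ the following *marks*: the quantiles $\inf\{a:Q(v_j\le a)\ge k/m\}$ for $k=1,\dots,m$, and her poverty threshold $B_j\mu_j/(4\kappa)$. Let $c_j$ be her least mark above $U_j^{\sigma_I}$, or $\infty$ if there is none. Then $Q(U_j^{\sigma_I}<v_j<c_j)\le1/m$.

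Let $S_I$ consist of the items that are good for $i$ and have $v_j\notin(U_j^{\sigma_I},c_j)$ for all $j$. Then $Q(S_I)\ge1/(2\kappa)-n/m\ge1/(4\kappa)$.

If $\tau\in I$ is a hit, some agent's utility reaches a new mark during $(\sigma_I,\tau]$. This is clear if $i$ is no longer poor at time $\tau-1$. Otherwise the winner $j$ has $v_j/y_j\ge\tilde v_i/\tilde y_i>1$. Hence $v_j>U_j^{\sigma_I}$, and so $v_j\ge c_j$.

At most $n(m+1)$ rounds reach a new mark, and each accounts for at most $\ell$ hits. Since $\ell n(m+1)\le5\kappa n^2\ell\le5J/\kappa$, the claim follows.

Now apply Lemma 5 to $g_I=\mathbf 1_{S_I}/Q(S_I)$, with $M=4\kappa$ and $\theta=1/2$. With probability at least $1-2e^{-z}$,
$$4\kappa\cdot\#\text{hits}\ge s/2-24\kappa\ell z-8\kappa D>20J.$$
By the claim, nobody is then poor at time $s$. ∎

**Proposition 7.** Let $r\le t$, $z\ge1$ and $L=J(z+\log J)$. With probability at least $1-8e^{-z}$,
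$$\max_i|y_i^r-r|\le C(\sqrt{Lr}+L+KD).$$

*Proof.* Fix $\theta\in(0,1]$ and put $\lambda=\theta/(4J)$, so that $\lambda K\ell\le\theta/4$. For a positive monotone function $f$ and a time $s<r$, define
$$\Psi_\tau=\sum_iB_if(y_i^\tau),\qquad \pi_i^\tau=\frac{B_if(y_i^\tau)}{\Psi_\tau},$$
$$A=\Big|\log\frac{\Psi_r}{\Psi_s}\Big|,\qquad \Sigma=\sum_{\tau=s+1}^r\langle\pi^{\tau-1},\xi(v^\tau)\rangle.$$
All the weights $B_if(y_i^\tau)$ move in the same direction. So $\Psi_{\tau'}\ge\Psi_\tau$ implies $\pi^{\tau'}\ge\pi^\tau\Psi_\tau/\Psi_{\tau'}$ coordinatewise, and hence
$$\|\pi^\tau-\pi^{\tau'}\|_{\rm TV}\le|\log(\Psi_\tau/\Psi_{\tau'})|.$$

Replace $\pi^{\tau-1}$ by $\pi^{\sigma(\tau)}$ in the terms of $\Sigma$ with $\sigma(\tau)\ge s$. This costs at most $K\ell A$, since each increment of $\log\Psi$ is counted at most $\ell$ times. There are fewer than $\ell$ other terms, each within $K$ of $1$. Apply Lemma 5 to $g_I=\langle\pi^{\sigma_I},\xi\rangle\mathbf 1\{\sigma_I\ge s\}$. With probability at least $1-2e^{-z}$,
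$$|\Sigma-(r-s)|\le K\ell A+E,\qquad E:=\theta r+z/\lambda+2KD.\tag{2}$$

*Upper bound.* Take $f(y)=e^{\lambda y}$ and $s=0$. By Lemma 4(1), a round with winner $j$ raises $\log\Psi$ by at most
$$\pi_j(e^{\lambda v_j/B_j}-1)\le(1+\theta)\lambda f(y_j)v_j/\Psi\le(1+\theta)\lambda\langle\pi,\xi\rangle.$$
By (2), $A/\lambda\le(1+\theta)(r+E)+(\theta/2)A/\lambda$, so $A/\lambda\le(1+\theta)^2(r+E)$. Since $B_ie^{\lambda y_i^r}\le e^A$ and $1/B_i\le J$,
$$y_i^r\le r+C(\theta r+L/\theta+KD).$$

*Lower bound.* Take
$$f(y)=e^{-\lambda y}\Big(1+\frac1{\lambda y}\Big).$$
Then $yf(y)$ is nonincreasing, and $f(y+a)\le e^{-\lambda a}f(y)$ for $a\ge0$. We work on the event $y^s_{\min}:=\min_iy_i^s>0$. Off this event, set $\pi^\tau=B$ when applying Lemma 5.

By Lemma 4(2), a round lowers $\log\Psi$ by at least
$$\pi_j(1-e^{-\lambda v_j/B_j})\ge(1-\theta)\lambda\langle\pi,\xi\rangle.$$
By (2), $(1+\theta)A/\lambda\ge(1-\theta)r-s-E$, so $A/\lambda\ge(1-2\theta)r-s-E$. Moreover, $B_ie^{-\lambda y_i^r}\le\Psi_se^{-A}$ and $\Psi_s\le1+1/(\lambda y^s_{\min})$. Therefore
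$$y^r_{\min}\ge(1-3\theta)r-s-2KD-\frac{4L}\theta-\frac{4J}\theta\log\Big(1+\frac{4J}{\theta y^s_{\min}}\Big).\tag{3}$$

We use (3) twice. Put $s_1=\lceil100(L+KD)\rceil$ and $s_2=\lceil C'(L/\theta+KD)\rceil$, with $C'$ a large constant. We want to show that
$$y^r_{\min}\ge r-C(\theta r+L/\theta+KD).$$
This is trivial if $r\le s_2$. Otherwise, Lemma 6 gives $y^{s_1}_{\min}\ge1/(4K)$. Then (3), from $s_1$ to $s_2$ with parameter $1/6$, gives
$$y^{s_2}_{\min}\ge s_2/2-C(L+KD)\ge J/\theta.$$
Now (3), from $s_2$ to $r$ with parameter $\theta$, gives the desired bound.

We used four events, each failing with probability at most $2e^{-z}$. Take $\theta=\min\{1,\sqrt{L/r}\}$. ∎

### Proof of Theorem 1(b)

In the original units, all average utility vectors have $\ell_1$-norm at most one. So we may assume $t\ge J\log J$. Let $X=\max_i|y_i^t-t|$. Integrating the tail in Proposition 7 gives
$$\mathbb EX^2\le C(Jt\log J+K^2D^2).$$
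In the original units, $\|\bar u^t-u^*\|_1=\sum_iu_i^*|y_i^t/t-1|\le X/t$. This proves the bound for $u^*$.

Let $y^\gamma$ be the hindsight counterpart of $y^t$. We claim that
$$\min_i\zeta_i\le y_j^\gamma\le\max_i\zeta_i\quad\text{for all }j.$$
The hindsight optimum divides each nonzero item entirely among maximizers of $v_j/y_j^\gamma$. So a recipient $j$ and any agent $i$ with $v_i=p(v)$ satisfy $y_j^\gamma\le y_i^\gamma$ and $v_j\ge p(v)y_j^\gamma/y_i^\gamma$.

Let $S$ be the set of maximizers of $y^\gamma$. If a member of $S$ receives part of an item, then $\arg\max_iv_i\subseteq S$. Hence $\sum_SB_iy_i^\gamma\le\sum_SB_i\zeta_i$.

Next let $S$ be the set of minimizers. If the minimum is zero, its agents value nothing and have $\zeta_i=0$. Otherwise, whenever $S$ meets $\arg\max_iv_i$, all recipients lie in $S$ and value the item at $p(v)$. Hence $\sum_SB_iy_i^\gamma\ge\sum_SB_i\zeta_i$. This proves the claim.

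By Lemma 5 and a union bound over the agents, $\max_i|\zeta_i-t|$ obeys the same tail bound as $X$. The triangle inequality finishes the proof. ∎

## 4. The expected gap: proof of Theorem 1(a)

Put $\Lambda=J\log t+KD$. By Lemma 3, it suffices to prove
$$\mathbb E\Gamma\le C\Lambda/t+C\kappa K\delta\log(e/\delta).\tag{4}$$
We may assume $t\ge C_0\Lambda$ for a large constant $C_0$. In particular, $\kappa,K,J\le t$.

### Step 1: multipliers

Apply Proposition 7 with $z=7\log t$ and a union bound. There is a constant $C_1\ge1$ such that, with $s_0=\lceil9C_1^2\Lambda\rceil\le t/2$, the event
$$\mathcal E=\Big\{|y_i^\tau-\tau|\le C_1\sqrt{\Lambda\tau}\ \text{ for all }i\text{ and }s_0\le\tau\le t\Big\}$$
has probability at least $1-t^{-5}$. On $\mathcal E$, these $y_i^\tau$ lie in $[2\tau/3,4\tau/3]$.

For $\tau\ge s_0$, put
$$N_\tau=\prod_i(y_i^\tau)^{B_i},\qquad w_i^\tau=N_\tau/y_i^\tau.$$
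From the first time an inequality defining $\mathcal E$ fails, keep $w^\tau$ at its previous value instead. If that time is $s_0$, use the all-ones vector. Then $w^\tau$ is adapted, and always
$$w^\tau\in[\tfrac12,2]^n,\qquad\prod_i(w_i^\tau)^{B_i}=1,\qquad\|w^\tau-w^{\tau-1}\|_\infty\le6K/\tau.\tag{5}$$
The last bound holds because, before stopping, round $\tau$ multiplies $N$ and each $y_i$ by factors in $[1,1+3K/\tau]$. Before stopping we also have $\|w^\tau-\mathbf 1\|_\infty\le3C_1\sqrt{\Lambda/\tau}$.

Define
$$h(w,v)=\max_iw_iv_i,\qquad h_\tau(w)=h(w,v^\tau),\qquad h(w)=Qh(w,\cdot).$$
In the $\ell_\infty$-norm, $h_\tau$ is $\kappa$-Lipschitz and $h$ is $1$-Lipschitz. Put $e_\tau=h(w^\tau)-1$ and $a_\tau=\mathbb Ee_\tau$. The rule $x^*$ and AM–GM give $h(w^\tau)\ge\sum_iB_iw_i^\tau\ge1$, so $e_\tau\ge0$.

### Step 2: two pathwise inequalities

On $\mathcal E$, for $s_0\le s<r\le t$,
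$$\sum_{\tau=s+1}^r\Big(h_\tau(w^{\tau-1})-\frac{3Kp_\tau}\tau\Big)\ \le\ N_r-N_s\ \le\ \sum_{\tau=s+1}^rh_\tau(w^s)-c\,b\,r\|w^r-w^s\|_\infty^2.\tag{6}$$

For the left inequality, let $j$ win round $\tau$, and put $\alpha=v_j^\tau/U_j^{\tau-1}\le3K/\tau$. Then
$$N_\tau=N_{\tau-1}(1+\alpha)^{B_j}\ge N_{\tau-1}\big(1+B_j\alpha(1-\alpha/2)\big).$$
By the definition of PACE, $N_{\tau-1}B_j\alpha=h_\tau(w^{\tau-1})\le2p_\tau$. Sum over $\tau$.

For the right inequality, put $\rho_i=w_i^s/w_i^r\in[1/4,4]$. Since $\sum_iB_i\log\rho_i=0$,
$$\sum_{\tau=s+1}^rh_\tau(w^s)\ge\langle w^s,U^r-U^s\rangle=N_r-N_s+N_r\sum_iB_i(\rho_i-1-\log\rho_i).$$
The last sum is at least $cb\|w^r-w^s\|_\infty^2$, and $N_r\ge2r/3$. This proves (6).

Put $P=\sum_{\tau\le t}p_\tau$ and $T=\sum_{\tau>s_0}h_\tau(w^{\tau-1})$. By (6) and AM–GM, on $\mathcal E$,
$$T-\sum_{\tau>s_0}3Kp_\tau/\tau\le N_t\le\sum_iU_i^t\le P.\tag{7}$$

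### Step 3: taking expectations

We have $K\,\mathbb Ep_\tau\le J$, because $\mathbb Ep_\tau=1$ for i.i.d. input and $p_\tau\le\kappa$ in general. Also $\kappa K(\ell-1)\le J$. So (5) gives, for $s\ge s_0$,
$$\kappa\sum_{\tau>s}\|w^{\tau-1}-w^{\max\{\sigma(\tau),s\}}\|_\infty\le\kappa(\ell-1)\sum_{\tau>s}\frac{6K}\tau\le6J\log\frac ts.\tag{8}$$
The complement of $\mathcal E$ contributes at most $2\kappa t^{-5}\le J/\tau$ per round to the expectations below.

First apply (1) to $g_I=h(w^{\sigma_I},\cdot)\mathbf 1\{\sigma_I\ge s_0\}$. Use (8), and bound each of the fewer than $\ell$ boundary terms by $2\kappa$. This gives
$$\Big|\mathbb ET-t-\sum_{\tau=s_0}^{t-1}a_\tau\Big|\le C\Lambda.$$
By (1), $\mathbb EP\le t+2\kappa D$. Hence (7) and $a_\tau\ge0$ imply
$$\sum_{\tau=s_0}^{t-1}a_\tau\le C\Lambda,\qquad\mathbb E[N_t\mathbf 1_{\mathcal E}]\ge t-C\Lambda.\tag{9}$$

Next fix $s\in[s_0,t)$. By (6),
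$$\mathbb E\sum_{\tau>s}\big(h_\tau(w^{\tau-1})-h_\tau(w^s)\big)\le CJ\log(t/s).$$
Apply (1) to the frozen sequence
$$g_I=\big(h(w^{\sigma_I},\cdot)-h(w^s,\cdot)\big)\mathbf 1\{\sigma_I>s\}.$$
By (5), $\|g_I\|_\infty\le\kappa\min\{2,6K(t-s)/s\}\le12\kappa K(t-s)/t$. The blocks with $\sigma_I>s$ lie in $(s,t]$, so their total $\sum|I|\delta_I$ is at most $\min\{D,t-s\}$. Using (8) and $\log(t/s)\le(t-s)/s$, we obtain
$$\frac1{t-s}\sum_{\tau=s}^{t-1}(a_\tau-a_s)\le C\Big(\frac Js+\frac{\kappa K}t\min\{D,t-s\}\Big).\tag{10}$$

### Step 4: the last iterate

Let $m_s$ be the average of $a_s,\dots,a_{t-1}$. For $s_0\le s\le t-2$, (10) gives
$$m_{s+1}-m_s=\frac{m_s-a_s}{t-s-1}\le\frac{CJ}{s(t-s)}+\frac{C\kappa K}t\min\Big\{\frac D{t-s},1\Big\}.$$
By (9), $m_{s_0}\le C\Lambda/t$. Also
$$\sum_s\frac1{s(t-s)}\le\frac{C\log t}t,\qquad\sum_{k\le t}\min\{D/k,1\}\le D\log(et/D).$$
Since $a_t\le a_{t-1}+6K/t$ and $a_{t-1}=m_{t-1}$, summing over $s$ yields
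$$a_t\le C\Lambda/t+C\kappa K\delta\log(e/\delta).\tag{11}$$

### Step 5: the realized items

Put $H=\sum_{\tau\le t}h_\tau(w^t)$. On $\mathcal E$ we have $G=(H-N_t)/N_t$. Because $w^t$ depends on the items, we need a bound that is uniform in $w$.

Let $\chi=3C_1\sqrt{\Lambda/t}\le1$. Take the grid of $(t+1)^n$ points with spacing $2\chi/t$ in $[1-\chi,1+\chi]^n$. For a grid point $w$, the function
$$g_w=\frac{h(w,\cdot)-(1-\chi)p}{2\chi}$$
lies between $0$ and $p$. Apply Lemma 5 with $M=\kappa$, $\theta=\chi$ and $z=8n\log t$, and note that $\kappa n\ell\le J$. With probability at least $1-t^{-5}$, every grid point satisfies
$$\sum_\tau h_\tau(w)\le th(w)+(1-\chi)(P-t)+C\Lambda.$$
On $\mathcal E$, round $w^t$ up to the grid. This raises $h$ by at most $2/t$ and does not lower any $h_\tau$. So, with probability at least $1-2t^{-5}$,
$$H\le t+te_t+(1-\chi)(P-t)+C\Lambda.\tag{12}$$

Both sides are always $O(\kappa t)$ in absolute value. Hence $\mathbb EH\le t+ta_t+C\Lambda$. Together with (9), this gives
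$$\mathbb E\Gamma\le t^{-5}+\frac3{2t}\big(\mathbb EH-\mathbb E[N_t\mathbf 1_{\mathcal E}]\big)\le\frac32a_t+\frac{C\Lambda}t.$$
Now (11) proves (4). ∎

## 5. High probability: proof of Theorem 1(c)

The input is now i.i.d. We keep the notation of Section 4 and may again assume $t\ge C_0\Lambda$. Put
$$\epsilon=K^3\log t/t,\qquad d_s=\max_{s\le\tau\le t}\|w^\tau-w^s\|_\infty.$$
With probability at least $1-Ct^{-5}$, the event $\mathcal E$, inequality (12) and the following three bounds hold, the last for all $t/2\le s<r\le t$:
$$|P-t|\le C\kappa\sqrt{t\log t},\tag{13}$$
$$\Big|\sum_{\tau>s_0}\big(h_\tau(w^{\tau-1})-p_\tau-e_{\tau-1}\big)\Big|\le C\kappa\sqrt\Lambda\log t,\tag{14}$$
$$\Big|\sum_{\tau=s+1}^r\big(h_\tau(w^{\tau-1})-h_\tau(w^s)-e_{\tau-1}+e_s\big)\Big|\le C\kappa\Big(d_s+\frac1t\Big)\sqrt{(t-s)\log t}.\tag{15}$$

Each follows from Azuma's inequality. For (14), stop the martingale when $w$ is stopped, so that its increments are at most $C\kappa\sqrt{\Lambda/\tau}$. For (15), fix $d\in\{1/t,2/t,\dots,2\}$ and keep only the terms with $\|w^{\tau-1}-w^s\|_\infty\le d$. These are martingale differences bounded by $2\kappa d$. Then take a union bound over $s$, $r$ and $d$.

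From (7) and (14),
$$\sum_{\tau=s_0}^{t-1}e_\tau\le CK^2\log^2t,\qquad N_t\ge P-CK^2\log^2t.\tag{16}$$

Fix $s\in[t/2,t)$, and put $k=t-s$ and $q=d_s\sqrt{t/(Kk)}$. Combining (6), (15) and $b\ge1/K$ gives, for all $r\in(s,t]$,
$$\frac{ct}{Kk}\|w^r-w^s\|_\infty^2+\frac1k\sum_{\tau=s}^{r-1}(e_\tau-e_s)\le C(\epsilon+q\sqrt\epsilon).$$
Choose $r$ attaining $d_s$. Since $e_\tau\ge0$, we get $cq^2\le e_s+C(\epsilon+q\sqrt\epsilon)$, so $q\le C\sqrt{e_s+\epsilon}$. Substituting back, for all $r\in(s,t]$,
$$\sum_{\tau=s}^{r-1}(e_\tau-e_s)\le C(t-s)\sqrt{\epsilon(e_s+\epsilon)}.\tag{17}$$

Let $V_j=\{\tau:2^j\le t-\tau<2^{j+1}\}$ for $0\le j\le j_0$, where $j_0$ is the largest integer with $2^{j_0+1}\le t/2$. Put $\nu_j=\epsilon+\min_{\tau\in V_j}e_\tau$. By (16), $\nu_{j_0}\le C\epsilon\log t$.

Apply (17) with $s$ a minimizer of $e_\tau$ in $V_{j+1}$, and with $r-1=\max V_j$. The terms from $V_{j+1}$ are nonnegative, so $\nu_j-\nu_{j+1}\le C\sqrt{\epsilon\nu_{j+1}}$. Thus
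$$\sqrt{\nu_j}\le\sqrt{\nu_{j+1}}+C\sqrt\epsilon.$$
Since $V_0=\{t-1\}$, it follows that $e_t\le\nu_0+6K/t\le C\epsilon\log^2t$. Finally, (12), (13) and (16) give
$$H-N_t\le te_t+\chi|P-t|+CK^2\log^2t\le CK^3\log^3t.$$
As $N_t\ge2t/3$, Lemma 3 completes the proof. ∎

## 6. Lower bounds: proof of Theorem 2

We return to the original units. By concavity, a rule with utility vector $u$ is optimal if it divides every item entirely among maximizers of $v_i/u_i$.

### (a) Nash welfare

Split the agents into $m=n/2$ pairs. Give pair $k$ a parameter $\theta_k$, drawn independently and uniformly from $[0,1]$. Each round selects a uniformly random pair $k$. Agents outside the pair value the item at $1/10$. With equal probabilities, the pair's values are

- $(1,X)$, with $X$ uniform on $[0,1]$; or
- $((1+Y)/2,\,0)$, with $Y\sim\mathrm{Bernoulli}(\theta_k)$.

Every mean value is at least $1/10$, so $\kappa\le10$.

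**The optimum.** Let $\rho_k\in[1/3,0.44]$ solve $3\rho^2+(1+\theta_k)\rho=1$. Give the pair's second agent the items $(1,X)$ with $X>\rho_k$, and give its first agent the pair's other items. Their utilities satisfy
$$mu_{\rm second}=\frac{1-\rho_k^2}4\in\Big[\frac15,\frac14\Big],\qquad mu_{\rm first}=\frac{\rho_k}2+\frac{1+\theta_k}4=\frac{mu_{\rm second}}{\rho_k}\le\frac34.$$

Consider the normalized values $v_i/(nu_i)$. An outsider's is at most $1/4$, and the first agent's is at least $1/3$. On an item $(1,X)$, the pair's normalized values are $\beta\rho_k$ and $\beta X$, for some $\beta\in[2,5/2]$. So the rule is optimal. In normalized units, $p\le5/2$ and $Qp=1$.

**The algorithm.** Define the *waste* of a round as $p_\tau$ minus the normalized value allocated. Let $N=\prod_i(U_i/u_i^*)^{1/n}$. By AM–GM, $N$ is at most $\sum_\tau p_\tau$ minus the total waste.

Condition on the past, the algorithm's randomness and the selected pair $k$. Let $a(X)$ be the fraction of an item $(1,X)$ given to the second agent, and put $\hat\rho=1-\int_0^1a$. Given $\rho_k$, the expected waste on such an item is at least
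$$\beta\int_0^1\big[(X-\rho_k)^+-a(X)(X-\rho_k)\big]\,dX\ge(\hat\rho-\rho_k)^2.$$
Indeed, for fixed $\int a$ the integral is minimized by $a=\mathbf 1\{X>\hat\rho\}$.

The map $\rho\mapsto\theta=1/\rho-3\rho-1$ is $12$-Lipschitz on $[1/3,1]$. With a uniform prior and $R$ Bernoulli samples, the least possible mean-square error in estimating $\theta$ is $1/(6(R+2))$. Before round $\tau$, the number of samples for pair $k$ is independent of $\theta_k$ and has mean $(\tau-1)/n$.

By Jensen's inequality, the expected waste in round $\tau$ is therefore at least $cn/(\tau-1+2n)$. For $t\ge n^2$, summing gives
$$\mathbb EN\le t-cn\log t.$$

**The benchmark.** Put $z_i=\zeta_i/t$. Given the parameters, $z_i$ has mean one and variance at most $10n/t$. Chernoff's bound gives $\Pr(z_i<1/2)\le e^{-t/(80n)}$.

We have $\log z\ge z-1-(z-1)^2$ for $z\ge1/2$, and $z-(z-1)^2\le5/4$ for all $z$. So the hindsight optimum $N^\gamma$ of $N$ satisfies
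$$\frac{N^\gamma}t\ge\prod_iz_i^{1/n}\ge\frac1n\sum_i\big(z_i-(z_i-1)^2\big)-\frac54\mathbf 1\{\min_iz_i<1/2\}.$$
Hence $\mathbb EN^\gamma\ge t-10n-\frac54nte^{-\sqrt t/80}\ge t-Cn$.

Every $u_i^*$ is at least $2/(5n)$, so $\eta_{\rm NW}\ge\frac2{5n}(N^\gamma-N)$. The claimed bound thus holds on average over the parameters, and therefore for some choice of them. ∎

### (b) Convergence to $u^*$

Number the agents $0,1,\dots,m$, where $m=n-1$. Define $Q_0$ as follows.

- Type $0$ has probability $1/2$. Agent $0$ values it at $1$, and all others at $1/m$.
- Type $k\in[m]$ has probability $1/(2m)$. Agent $k$ values it at $1$, agent $0$ at $0$, and all others at $1/2$.

Put $M=\lfloor m/2\rfloor$ and $\alpha=\sqrt{m\log(1+M)/t}\le1/2$. For each of the $M$ odd indices $j<m$, obtain $Q_j$ by multiplying the probabilities of types $j$ and $j+1$ by $1-\alpha$ and $1+\alpha$, respectively. All these laws have $\kappa\le4$.

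Under $Q_0$, it is optimal to give type $k$ to agent $k$. Hence $u_0^*=1/2$.

Under $Q_j$, modify this rule by giving agent $j$ a fraction $\alpha/2$ of type $0$. Then $u_0=mu_j=(1-\alpha/2)/2$, so agents $0$ and $j$ have the largest ratio on type $0$. Agent $k$ has the largest ratio on type $k\ge1$, because $2/(1+\alpha)\ge1/(1-\alpha/2)$. The modified rule is therefore optimal, and $u_0^*=1/2-\alpha/4$.

The likelihood ratios $R_j=dQ_j/dQ_0$ satisfy $Q_0R_j^2=1+\alpha^2/m$, and $Q_0R_jR_k=1$ for $j\ne k$. So the chi-square divergence of $M^{-1}\sum_jQ_j^{\otimes t}$ from $Q_0^{\otimes t}$ is
$$\frac{(1+\alpha^2/m)^t-1}M\le1.$$
Their total variation distance is thus at most $1/2$.

The test that compares $\bar u_0^t$ with $1/2-\alpha/8$ must therefore err with probability at least $1/4$ under one of these laws. Under that law,
$$\mathbb E(\bar u_0^t-u_0^*)^2\ge\alpha^2/256\ge cn\log n/t.\qquad∎$$

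### (c) Convergence to $u^\gamma$

Let each item be $(1,1)$ or $(1,0)$ with equal probability. Let $A_r$ count the items $(1,1)$ among the first $r$. At horizon $r$, agent 2's hindsight utility is $\min\{A_r,r/2\}$. So the hindsight value of $A_r-U_2$ is $(A_r-r/2)^+$.

Along any online run, however, $A_r-U_2^r$ is nondecreasing in $r$. By the central limit theorem, with probability at least $c$ we have both $A_t\ge t/2+\sqrt t$ and $A_{2t}\le t$. On this event, agent 2's utility differs from its hindsight value by at least $\sqrt t/2$ at time $t$ or at time $2t$. Squaring and dividing by the squared horizon proves the claim. ∎

## References

1. Z. Yang, L. Liao, Y. Gao, C. Kroer. *Online Fair Allocation with Best-of-Many-Worlds Guarantees.* arXiv:2408.02403.
2. Y. Gao, C. Kroer, A. Peysakhovich. *Online Market Equilibrium with Application to Fair Division.* arXiv:2103.12936.
3. L. Liao, Y. Gao, C. Kroer. *Nonstationary Dual Averaging and Online Fair Allocation.* arXiv:2202.11614.
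4. Z. Yang, R. Kumar, C. Kroer. *Online Generalized-Mean Welfare Maximization: Achieving Near-Optimal Regret from Samples.* arXiv:2602.10469.
5. M. J. Neely. *Optimal Convergence and Adaptation for Utility Optimal Opportunistic Scheduling.* arXiv:1710.01342.
6. M. J. Neely. *A Converse Result on Convergence Time for Opportunistic Wireless Scheduling.* arXiv:2001.01031.
7. D. Zeng, A. Psomas. *Fairness-Efficiency Tradeoffs in Dynamic Fair Division.* arXiv:1907.11672.
8. D. Halpern, A. Psomas, P. Verma, D. Xie. *Online Envy Minimization and Multicolor Discrepancy: Equivalences and Separations.* arXiv:2502.14624.
9. O. Shamir, T. Zhang. *Stochastic Gradient Descent for Non-smooth Optimization: Convergence Results and Optimal Averaging Schemes.* ICML 2013.
10. P. Jain, D. Nagaraj, P. Netrapalli. *Making the Last Iterate of SGD Information Theoretically Optimal.* COLT 2019.
11. N. Harvey, C. Liaw, Y. Plan, S. Randhawa. *Tight Analyses for Non-Smooth Stochastic Gradient Descent.* COLT 2019.
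12. J. Duchi, A. Agarwal, M. Johansson, M. Jordan. *Ergodic Mirror Descent.* SIAM Journal on Optimization, 2012.
13. Y. Azar, N. Buchbinder, K. Jain. *How to Allocate Goods in an Online Market?* ESA 2010.
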